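\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calL}{\mathcal L}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Exact marked length spectrum rigidity]{Exact marked length spectrum rigidity for Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{marked length spectrum, Gromov hyperbolic space, injective hull}
\subjclass[2020]{20F65; 20F67; 53C24}

\begin{abstract}
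To a non-elementary action of a group $\Gamma$ on a Gromov hyperbolic space we attach a minimal injective $\Gamma$-space, its core. We prove that two such actions have the same marked length spectrum if and only if their cores are equivariantly isometric. For roughly geodesic spaces it follows that the convex hulls of the two limit sets are roughly isometric, with an explicit additive error that depends on neither the group nor the actions. No properness, cocompactness, geodesic completeness or boundary map is assumed. If $\Gamma$ is acylindrically hyperbolic, it is enough that the two spectra be asymptotic along primitive classes.
\end{abstract}

\maketitle

\section{Introduction}

The marked length spectrum of a closed negatively curved manifold $M$ records, for each non-trivial conjugacy class of $\pi_1(M)$, the length of the closed geodesic in that class. Burns and Katok \cite{BK} conjectured that it determines $M$ up to isometry. This is known for surfaces \cite{Otal, Croke}, when one of the metrics is locally symmetric \cite{Ham}, and for nearby metrics \cite{GL}.

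The question makes sense for any group $\Gamma$ and any \emph{$\Gamma$-space} $X$, that is, a non-empty metric space with an isometric action of $\Gamma$. For $x\in X$ and $g\in\Gamma$, put
\[
L_x(g)=d(x,gx),\qquad \ell_X(g)=\lim_{n\to\infty}\frac{L_x(g^n)}{n}.
\]
The function $\ell_X$ does not depend on $x$, and is the \emph{marked length spectrum} of $X$. An element of $\Gamma$ is \emph{primitive} if it is not of the form $h^n$ with $|n|>1$.

Hao \cite{Hao} considered two actions on roughly geodesically complete Gromov hyperbolic spaces. He assumed that both limit sets are the whole boundary, and that the actions are \emph{comparable}, meaning that the limit sets are equivariantly homeomorphic. He showed that if the two spectra are equal, or asymptotic along primitive classes, then the spaces are roughly isometric. In this paper we remove the three assumptions, bound the additive error, and show that the rough isometry comes from a true isometry.

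Recall that a metric space $Z$ is \emph{injective} if every $1$-Lipschitz map to $Z$ from a subset of a metric space extends to a $1$-Lipschitz map on the whole space. Every $\Gamma$-space $X$ lies in its injective hull $E(X)$, which is again a $\Gamma$-space.

\begin{definition}
An injective $\Gamma$-space is \emph{minimal} if it has no non-empty invariant injective subspace other than itself. A \emph{core} of a $\Gamma$-space $X$ is a minimal injective invariant subspace of $E(X)$.
\end{definition}

An action on a hyperbolic space $X$ is \emph{non-elementary} (or of general type) if there are two hyperbolic elements with no common fixed point in $\partial X$. Let $\Lambda_X\Gamma$ be the limit set, and put
\[
\sigma_X(x)=\inf_{\xi,\eta\in\Lambda_X\Gamma}\gp{\xi}{\eta}{x},\qquad H_r(X)=\{x\in X:\sigma_X(x)\le r\},
\]
where $\gp{\xi}{\eta}{x}$ is the Gromov product. The set $H_r(X)$ is a coarse convex hull of the limit set. Our main result is the following.

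\begin{mthm}\label{main}
Let $\Gamma$ be a group with non-elementary actions on two $\delta$-hyperbolic spaces $X$ and $Y$. Then $X$ and $Y$ have cores, and for any cores $N_X$ and $N_Y$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\ell_X=\ell_Y$;
\item[(2)] there is a $\Gamma$-equivariant isometry of $N_X$ onto $N_Y$.
\end{enumerate}
The isometry in \textup{(2)} is unique. If $X$ and $Y$ are $K$-roughly geodesic and $r>2K+6\delta$, these conditions are equivalent to:
\begin{enumerate}
\item[(3)] there is a map $\phi:H_r(X)\to H_r(Y)$ with $4r$-dense image such that, for all $x,x'\in H_r(X)$ and $g\in\Gamma$,
\[
|d(\phi(x),\phi(x'))-d(x,x')|\le 6r,\qquad d(\phi(gx),g\phi(x))\le 2r.
\]
\end{enumerate}
If $\Gamma$ is acylindrically hyperbolic, \textup{(1)} and \textup{(2)} are equivalent to:
\begin{enumerate}
\item[(4)] $\ell_X(\gamma)/\ell_Y(\gamma)\to1$ as $\ell_X(\gamma)\to\infty$ with $\gamma$ primitive.
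\end{enumerate}
\end{mthm}

In the setting of \cite{Hao}, every point lies on a $K$-rough geodesic line with both ends in the limit set. Then $\sigma_X\le\frac32K+2\delta$, so $H_r(X)=X$ and (3) is a rough isometry of the whole spaces.

\begin{remark}
In (4), the actions on $X$ and $Y$ need not be acylindrical. In \cite{Hao}, primitive elements are produced when the action on $X$ is proper or $\Gamma$ is torsion-free hyperbolic. In both cases $\Gamma$ is acylindrically hyperbolic \cite[Theorem 1.2]{Osin}. Some hypothesis on $\Gamma$ is needed: every element of $\mathrm{PSL}_2(\mathbb C)$ is a square, so for this group (4) is vacuous.
\end{remark}

The proof gives further results, two of which do not require hyperbolicity. We begin with inequalities between spectra.

\subsection{Optimal Lipschitz maps}

\begin{definition}
A $\Gamma$-space $X$ is \emph{tame} if for some $x\in X$ there are a finite set $F\subset\Gamma$ and a constant $C$ such that
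\[
L_x(g)\le\max_{f\in F}\ell_X(gf)+C\qquad\text{for all }g\in\Gamma.
\]
\end{definition}

Since $|L_x-L_{x'}|\le2d(x,x')$, the choice of $x$ does not matter.

\begin{example}\label{ex:tame}
Non-elementary actions on hyperbolic spaces are tame; see Corollary~\ref{cor:tame}. So are actions on geodesic spaces with two independent contracting elements. Indeed, for these Wan, Xu and Yang \cite[\S1.5]{WXY} find a finite set $F$ and a constant $C$ such that every $g$ satisfies $\ell_X(gf)\ge L_x(gf)-C$ for some $f\in F$. The model for such estimates is the Abels--Margulis--Soifer lemma \cite{AMS}.
\end{example}

Thurston \cite{Thu} proved that the best Lipschitz constant between two marked closed hyperbolic surfaces is the supremum of the ratios of lengths. Horbez \cite{Hor}, extending a theorem of White, proved the same for completions of very small trees for free groups. For tame actions, the known analogue compares two orbits up to an additive constant that depends on the actions \cite{CR, WXY}. This constant disappears in the injective hull.

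\begin{mthm}\label{lip}
Let $Y$ be a tame $\Gamma$-space, $X$ any $\Gamma$-space, and $\lambda>0$. Then $\ell_Y\le\lambda\ell_X$ if and only if there is a $\Gamma$-equivariant $\lambda$-Lipschitz map $X\to E(Y)$.
\end{mthm}

\subsection{Marked length spectrum rigidity}

Earlier results are of two kinds. The coarse ones begin with Furman's theorem \cite{Fur} that a hyperbolic invariant metric on a hyperbolic group, quasi-isometric to a word metric, is determined up to bounded error by its spectrum. Fujiwara \cite{Fuj} and Nguyen--Wang \cite{NW} treated relatively hyperbolic groups. Wan, Xu and Yang \cite{WXY} proved that two actions as in Example~\ref{ex:tame} on geodesic spaces, with equal spectra, have roughly isometric \emph{orbits}. They asked whether the rough isometry extends to the spaces when the actions are not cobounded \cite[\S1.1]{WXY}, and showed that it does for cusp-uniform actions. Theorem~\ref{main}(3) answers this for all non-elementary actions on hyperbolic spaces. One has to restrict to the convex hull, because attaching a ray at each point of an orbit does not change the spectrum.

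The exact results concern special geometries: $\mathbb R$-trees (Culler--Morgan \cite{CM} and Alperin--Bass \cite{AB}), rank one symmetric spaces (Kim \cite{Kim}), and real hyperbolic spaces of any dimension (Duchesne--Simon \cite{DS}). Closest to us is the work of Biswas. He showed that a Moebius homeomorphism between the boundaries of proper, geodesically complete CAT($-1$) spaces extends to a $(1,\log2)$-quasi-isometry \cite{Bis15}. He also showed that if a hyperbolic geodesic space is proper and geodesically complete, and its Gromov product extends continuously to the boundary, then the cross-ratio on the boundary determines its injective hull \cite{Bis21}. In general the injective hull is not a spectral invariant (Example~\ref{ex:tree}), but the core is.

\begin{mthm}\label{exact}
Every tame $\Gamma$-space has a core. Two tame minimal injective $\Gamma$-spaces are equivariantly isometric if and only if they have the same marked length spectrum.
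\end{mthm}

Here is an application to spaces that may contain flats. In negative curvature it also follows from \cite{Otal92, Bis21}.

\begin{corollary}\label{cor:manifold}
Let $M_1$ and $M_2$ be closed non-positively curved manifolds of rank one and dimension at least $2$, with fundamental group $\Gamma$. Their marked length spectra agree if and only if $E(\widetilde M_1)$ and $E(\widetilde M_2)$ are $\Gamma$-equivariantly isometric.
\end{corollary}

For hyperbolic spaces, the core can be written down from the spectrum. A \emph{length function} is a function $L:\Gamma\to[0,\infty)$ with $L(1)=0$, $L(g^{-1})=L(g)$ and $L(gh)\le L(g)+L(h)$. Let $\calM(\ell)$ be the set of pointwise minimal elements among the length functions $L\ge\ell$. Put
\[
\rho(L,L')=\frac12\sup_{g\in\Gamma}|L(g)-L'(g)|,\qquad (gL)(h)=L(g^{-1}hg).
\]

\begin{mthm}\label{model}
Let $N$ be a core of a non-elementary $\delta$-hyperbolic $\Gamma$-space $X$.
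\begin{enumerate}
\item The map $z\mapsto L_z$ is an equivariant isometry of $N$ onto $(\calM(\ell_X),\rho)$.
\item For all $x\in X$, we have $\sigma_X(x)-4\delta\le d(x,N)\le2\sigma_X(x)+4\delta$.
\end{enumerate}
\end{mthm}

Since $E(X)$ is $\delta$-hyperbolic, $\calM(\ell_X)$ has the least hyperbolicity constant among all non-elementary hyperbolic $\Gamma$-spaces with spectrum $\ell_X$.

\begin{example}\label{ex:tree}
The core of a minimal non-elementary $\mathbb R$-tree is its completion, and the tree is the union of the axes in the core. So the case $\delta=0$ of Theorem~\ref{main} contains the theorem of \cite{CM, AB} for irreducible actions. Next, let $X$ be the free group $F_2$ with the metric $\lceil|g^{-1}h|/2\rceil$, where $|\cdot|$ is the usual word length. It has the same spectrum as the Cayley tree with edges of length $\frac12$, so this tree is its core. But $E(X)$ is not a tree, since $X$ is not $0$-hyperbolic.
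\end{example}

\begin{remark}
Hao also treats comparable quasi-parabolic actions. We do not, and Theorem~\ref{main} fails for quasi-parabolic actions. The lamplighter group $(\mathbb Z/2)\wr\mathbb Z$ acts minimally on two trivalent trees, and both spectra are the absolute value of the projection to $\mathbb Z$. The subgroup $\bigoplus_{i\ge0}\mathbb Z/2$ has bounded orbits in only one of the two trees.
\end{remark}

The proofs avoid cross-ratios. We first show that an additive error in an equivariant Lipschitz estimate is absorbed by the injective hull. Equal spectra therefore give equivariant $1$-Lipschitz maps between $E(X)$ and $E(Y)$ in both directions. To obtain an isometry, we shrink the metric as far as the spectrum allows. This step adapts the argument with minimal seminorms by which Hamana \cite{Hamana} constructed injective envelopes of $C^*$-algebras. The map $z\mapsto L_z$ is an analogue of the embeddings into spaces of boundary metrics in \cite{Bis15, Bis21, Hao}.

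Section 2 contains background. Section 3 removes the additive error. Theorems~\ref{lip} and~\ref{exact} are proved in Section 4, and the two parts of Theorem~\ref{model} in Sections 5 and 6. Section 7 treats primitive classes and completes the proof of Theorem~\ref{main}.

\section{Hyperbolic spaces and injective hulls}

\subsection{Gromov product and Gromov hyperbolic spaces}

We refer to \cite[Chapter III.H]{BH}. The Gromov product is
\[
\gp pqo=\tfrac12\big(d(o,p)+d(o,q)-d(p,q)\big).
\]
It is $1$-Lipschitz in each of the three points, and $\gp pqo+\gp oqp=d(o,p)$. A metric space is \emph{$\delta$-hyperbolic}, where $\delta\ge0$, if
\begin{equation}\label{hyp}
\gp pqo\ge\min\{\gp pwo,\gp wqo\}-\delta
\end{equation}
for all $o,p,q,w$. Equivalently,
\begin{equation}\label{four}
d(o,w)+d(p,q)\le\max\{d(o,p)+d(q,w),\,d(o,q)+d(p,w)\}+2\delta.
\end{equation}
For $\xi,\eta\in\partial X$, let $\gp\xi\eta o$ be the supremum of $\liminf_{i,j}\gp{x_i}{y_j}o$ over all sequences $x_i\to\xi$ and $y_j\to\eta$ in $X$. It is finite if $\xi\ne\eta$. For any such sequences, \eqref{hyp} gives
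\begin{equation}\label{bdry}
\gp\xi\eta o-2\delta\le\liminf_{i,j}\gp{x_i}{y_j}o\le\limsup_{i,j}\gp{x_i}{y_j}o\le\gp\xi\eta o+2\delta.
\end{equation}

The limit set $\Lambda_X\Gamma$ consists of the limits in $\partial X$ of sequences in one, hence any, orbit. An element $g$ is \emph{hyperbolic} if $\ell_X(g)>0$. Then $g^{\pm n}o$ converge to its two fixed points $g^\pm\in\partial X$. A non-elementary action has infinitely many hyperbolic elements with pairwise disjoint pairs of fixed points. In any $\Gamma$-space, $\ell_X\le L_x$ and $\ell_X(g^n)=|n|\ell_X(g)$.

A \emph{$K$-rough geodesic} is a map $\tau$ from an interval to $X$ such that $d(\tau(s),\tau(t))$ differs from $|s-t|$ by at most $K$. The space is \emph{$K$-roughly geodesic} if any two points are joined by one.

\subsection{Injective hulls}

The injective hull is due to Isbell \cite{Isb}; we follow Lang \cite{Lang}. Let $\Delta(X)$ be the set of functions $u:X\to\mathbb R$ with $u(x)+u(y)\ge d(x,y)$ for all $x,y$. Then $E(X)$ is the set of pointwise minimal elements of $\Delta(X)$, with the supremum metric. We identify $x\in X$ with $d(x,\cdot)\in E(X)$. An isometry $g$ of $X$ acts by $gu=u\circ g^{-1}$. We use the following facts \cite[Section 3 and Proposition 1.3]{Lang}.
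\begin{enumerate}
\item[(E1)] $E(X)$ is injective, and $E(X)=X$ if $X$ is injective. For $u\in E(X)$ and $x\in X$, we have $d(u,x)=u(x)=\sup_{y\in X}(d(x,y)-u(y))$.
\item[(E2)] There is a map $P:\Delta(X)\to E(X)$, commuting with the isometries of $X$, such that $P(u)\le u$ and $\|P(u)-P(v)\|_\infty\le\|u-v\|_\infty$.
\item[(E3)] A $1$-Lipschitz map on $E(X)$ that preserves distances on $X$ preserves distances on $E(X)$.
\item[(E4)] If $X$ is $\delta$-hyperbolic, so is $E(X)$.
\end{enumerate}
The map $P$ is due to Dress; see \cite[Proposition 3.1]{Lang}. It is the pointwise limit of the iterates of $u\mapsto\frac12(u+u^*)$, where $u^*(x)=\sup_y(d(x,y)-u(y))$. This formula shows that it commutes with isometries.

Every non-empty invariant subspace of $E(X)$ has spectrum $\ell_X$, and is tame if $X$ is.

\subsection{Some lemmas}

The lemmas of this subsection are known in various forms. We prove them because our spaces need not be geodesic and we need the constants. The first is a variant of \cite[Proposition 1.3]{Lang}.

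\begin{lemma}\label{dense}
If $X$ is $\delta$-hyperbolic and $K$-roughly geodesic, then $d(z,X)\le2K+2\delta$ for all $z\in E(X)$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By (E1) there are $x,y\in X$ with $d(z,x)+d(z,y)\le d(x,y)+\epsilon$. Let $\tau:[0,T]\to X$ be a $K$-rough geodesic from $x$ to $y$, so that $T\le d(x,y)+K$. Put $w=\tau(\min\{d(z,x),T\})$. Then $d(w,x)\le d(z,x)+K$ and $d(w,y)\le d(z,y)+2K$. By (E4) and \eqref{four},
\[
d(z,w)+d(x,y)\le d(z,x)+d(z,y)+2K+2\delta.
\]
Hence $d(z,w)\le2K+2\delta+\epsilon$.
\end{proof}

\begin{lemma}\label{axis}
Let $X$ be a $\delta$-hyperbolic $\Gamma$-space, $g\in\Gamma$, $p\in X$, and $A\ge\gp{g^{-1}p}{gp}p$.
\begin{enumerate}
\item We have $\ell_X(g)\ge L_p(g)-2A-3\delta$. In particular, $\ell_X(g)\ge L_p(g^2)-L_p(g)-3\delta$.
\item If $L_p(g)>2A+3\delta$ and $g=s^k$ with $k\ge1$, then $L_p(s)\le\ell_X(s)+2A+10\delta$.
\end{enumerate}
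\end{lemma}

\begin{proof}
We may assume $L_p(g)>2A+3\delta$. We claim that for all $n\ge1$,
\begin{equation}\label{chain}
\gp{gp}{g^np}p>A+2\delta,\qquad\gp{g^{-1}p}{g^np}p\le A+\delta.
\end{equation}
The first inequality holds for $n=1$. For each $n$, the first implies the second by \eqref{hyp}. The second for $n$ implies the first for $n+1$, because
\[
\gp{gp}{g^{n+1}p}p=L_p(g)-\gp{g^{-1}p}{g^np}p.
\]
This proves the claim. It follows that $L_p(g^{n+1})\ge L_p(g^n)+L_p(g)-2A-2\delta$, so $\ell_X(g)\ge L_p(g)-2A-2\delta>0$. This gives (1), the second assertion being the case $A=\gp{g^{-1}p}{gp}p$.

The claim for $g^{-1}$ gives $\gp{g^{-1}p}{g^{-m}p}p>A+2\delta$ for $m\ge1$. With \eqref{chain} and \eqref{hyp}, this yields $\gp{g^{-m}p}{g^np}p\le A+2\delta$. So $\gp{g^-}{g^+}p\le A+4\delta$ by \eqref{bdry}.

The root $s$ is hyperbolic and $s^\pm=g^\pm$. Put $a_n=L_p(s^n)$ and let $\epsilon>0$. There are infinitely many $n$ with $a_{n+1}-a_n\le\ell_X(s)+\epsilon$, and infinitely many $m$ with $a_m\ge a_{m-1}$. For these,
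\[
2\gp{sp}{s^{-n}p}p=a_1+a_n-a_{n+1}\ge a_1-\ell_X(s)-\epsilon,\qquad 2\gp{sp}{s^mp}p\ge a_1.
\]
By \eqref{hyp}, $2\gp{g^-}{g^+}p\ge a_1-\ell_X(s)-\epsilon-2\delta$. Letting $\epsilon\to0$ proves (2).
\end{proof}

The next lemma is a simultaneous form of Yang's extension lemma \cite{Yang}. See \cite{WXY, CW, KP} for closely related statements.

\begin{lemma}\label{ext}
Let $X_1,\dots,X_k$ be non-elementary $\delta$-hyperbolic $\Gamma$-spaces, not necessarily distinct. Fix $o_i\in X_i$ and put $L_i=L_{o_i}$. There are a finite set $F\subset\Gamma$ and $C\ge0$ such that, for all $g_1,h_1,\dots,g_k,h_k\in\Gamma$, some $f\in F$ satisfies
\[
L_i(g_ifh_i)\ge L_i(g_i)+L_i(h_i)-C\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
First fix $i$, and write $o=o_i$. Choose $b_1,\dots,b_{2k+1}$ hyperbolic on $X_i$, with pairwise disjoint pairs of fixed points. By \eqref{bdry} there is $A$ with $\gp{b_j^no}{b_l^no}o\le A$ for all $n\in\mathbb Z$ and $j\ne l$. Let $F_i=\{b_1^n,\dots,b_{2k+1}^n\}$, with $n$ so large that $L_i>2A+3\delta$ on $F_i$.

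Let $g,h\in\Gamma$. By \eqref{hyp}, each of the inequalities
\[
\gp{g^{-1}o}{fo}o\le A+\delta,\qquad\gp{f^{-1}o}{ho}o\le A+\delta
\]
fails for at most one $f\in F_i$. If both hold, then $\gp{fo}{fho}o=L_i(f)-\gp{f^{-1}o}{ho}o>A+2\delta$. So $\gp{g^{-1}o}{fho}o\le A+2\delta$ by \eqref{hyp}, and
\begin{equation}\label{single}
L_i(gfh)\ge L_i(g)+L_i(h)-L_i(f)-2A-4\delta.
\end{equation}

Now let $F=F_1F_2\cdots F_k$. Call a tuple $(f_1,\dots,f_k)\in F_1\times\dots\times F_k$ \emph{bad for $i$} if \eqref{single} fails for $g=g_if_1\cdots f_{i-1}$, $f=f_i$ and $h=f_{i+1}\cdots f_kh_i$. The proportion of such tuples is at most $2/(2k+1)$. Hence some tuple is bad for no $i$. Its product is the required element, since each $L_i$ is bounded on $F_1\cup\dots\cup F_k$.
\end{proof}

\begin{corollary}\label{cor:tame}
In Lemma~\ref{ext} we may enlarge $C$ so that, for every $g\in\Gamma$, some $f\in F$ satisfies $|\ell_{X_i}(gf)-L_i(g)|\le C$ for all $i$. In particular, each $X_i$ is tame.
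\end{corollary}

\begin{proof}
Choose $f$ with $L_i(gfg)\ge2L_i(g)-C$ for all $i$. By Lemma~\ref{axis}(1),
\[
\ell_{X_i}(gf)\ge L_i(gfgf)-L_i(gf)-3\delta\ge L_i(g)-C-2L_i(f)-3\delta.
\]
In the other direction, $\ell_{X_i}(gf)\le L_i(g)+L_i(f)$.
\end{proof}

\section{Main idea: removing the additive error}

A \emph{morphism} is a $\Gamma$-equivariant $1$-Lipschitz map. Throughout this section, $Y$ is a $\Gamma$-space and $X$ is a non-empty \emph{pseudometric} space with an isometric action of $\Gamma$. The proof below modifies the usual formula for Lipschitz extensions; compare \cite[Proposition 3.2]{Lang}.

\begin{proposition}\label{absorb}
Let $R\subset X\times Y$ be a non-empty $\Gamma$-invariant set, and $C\ge0$. Assume that
\[
d(b,b')\le d(a,a')+C\qquad\text{for all }(a,b),(a',b')\in R.
\]
Then there is a morphism $\Phi:X\to E(Y)$ with $d(\Phi(a),b)\le C/2$ for all $(a,b)\in R$.
\end{proposition}

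\begin{proof}
For $x\in X$, define a function on $Y$ by
\[
u_x(y)=\frac C2+\inf_{(a,b)\in R}\big(d(x,a)+d(b,y)\big).
\]
For $(a,b),(a',b')\in R$ and $y,y'\in Y$, we have
\[
d(y,y')\le d(y,b)+d(a,x)+d(x,a')+C+d(b',y').
\]
Hence $u_x\in\Delta(Y)$. Clearly $\|u_x-u_{x'}\|_\infty\le d(x,x')$, and $u_{gx}=gu_x$ because $R$ is invariant. By (E2), $\Phi(x)=P(u_x)$ is a morphism. If $(a,b)\in R$, then (E1) and (E2) give $d(\Phi(a),b)=P(u_a)(b)\le u_a(b)=C/2$.
\end{proof}

\begin{corollary}\label{maps}\leavevmode
\begin{enumerate}
\item If $Y$ is injective, every morphism to $Y$ from a non-empty invariant subset of $X$ extends to a morphism $X\to Y$.
\item If $x\in X$ and $y\in Y$ satisfy $L_y\le L_x+C$, there is a morphism $\Phi:X\to E(Y)$ with $d(\Phi(x),y)\le C/2$.
\item If $Y$ is tame and $\ell_Y\le L_x$ for some $x\in X$, there is a morphism $X\to E(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
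For (1), let $R$ be the graph of the morphism and $C=0$. For (2), let $R=\{(gx,gy):g\in\Gamma\}$. For (3), fix $y\in Y$. Tameness gives
\[
L_y(g)\le\max_{f\in F}L_x(gf)+C\le L_x(g)+\max_{f\in F}L_x(f)+C,
\]
so (2) applies.
\end{proof}

In particular, if $N\subset E(Y)$ is a non-empty invariant injective subspace, there is a morphism $E(Y)\to N$ that is the identity on $N$. We call it a \emph{retraction}.

\section{Proof of Theorems~\ref{lip} and~\ref{exact}}

\subsection{Proof of Theorem~\ref{lip}}

\begin{proof}
If $\ell_Y\le\lambda\ell_X$, apply Corollary~\ref{maps}(3) to $(X,\lambda d)$. Conversely, if $\Phi:X\to E(Y)$ is equivariant and $\lambda$-Lipschitz, then $L_{\Phi(x)}\le\lambda L_x$. Hence $\ell_Y=\ell_{E(Y)}\le\lambda\ell_X$.
\end{proof}

\subsection{Proof of Theorem~\ref{exact}}

\begin{proposition}\label{core}
Let $Z$ be a tame injective $\Gamma$-space. Then $Z$ contains a minimal injective invariant subspace $N$ such that every morphism $N\to N$ is a surjective isometry. In particular, if $Z$ is minimal, every morphism $Z\to Z$ is a surjective isometry.
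\end{proposition}

\begin{proof}
Subsets of $Z$ carry the metric $d$ unless another one is named.

\textbf{Step 1: a minimal pseudometric.} Let $\mathcal P$ be the set of $\Gamma$-invariant pseudometrics $D\le d$ on $Z$ such that
\[
D(z,gz)\ge\ell_Z(g)\qquad\text{for all }z\in Z,\ g\in\Gamma.
\]
It contains $d$, and it contains the pointwise infimum of each of its non-empty chains. By Zorn's lemma it has a minimal element $D$. By Corollary~\ref{maps}(3), there is a morphism $t_0:(Z,D)\to Z$.

Let $t:(Z,D)\to Z$ be any morphism. The pseudometric $d(t(z),t(z'))$ is invariant and at most $D$. It belongs to $\mathcal P$, because $d(t(z),t(gz))=L_{t(z)}(g)\ge\ell_Z(g)$. By minimality,
\begin{equation}\label{stiff}
d(t(z),t(z'))=D(z,z')\qquad\text{for all }z,z'\in Z.
\end{equation}

\textbf{Step 2: a maximal incompressible set.} Call a non-empty invariant set $A\subset Z$ \emph{incompressible} if every morphism $A\to Z$ preserves distances. The image of any morphism $t:(Z,D)\to Z$ is incompressible. Indeed, if $u:t(Z)\to Z$ is a morphism, then \eqref{stiff} holds for both $t$ and $u\circ t$. So incompressible sets exist. The union of a chain of them is incompressible, and Zorn's lemma gives a maximal one, $N$.

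Since $D\le d$, the restriction of $t_0$ to $(N,d)$ is a morphism, so it preserves distances. By \eqref{stiff}, $D=d$ on $N$. Thus the inclusion $(N,D)\to Z$ is a morphism. By Corollary~\ref{maps}(1), it extends to a morphism $\pi:(Z,D)\to Z$. The set $\pi(Z)$ is incompressible and contains $N$, so it equals $N$. Hence $\pi$ is a $1$-Lipschitz retraction of $(Z,d)$ onto $N$, and $N$ is injective.

\textbf{Step 3: morphisms of $N$.} A morphism $u:N\to N$ preserves distances, because $N$ is incompressible. By Corollary~\ref{maps}(1), its inverse $u(N)\to N$ extends to a morphism $v:N\to N$. Now $v$ also preserves distances, so it is one-to-one, and it already maps $u(N)$ onto $N$. Therefore $u(N)=N$.

Finally, let $N'\subset N$ be a non-empty invariant injective subspace. A retraction $N\to N'$ is a morphism from $N$ to itself, so it is onto $N$. Hence $N'=N$, and $N$ is minimal.
\end{proof}

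\begin{proof}[Proof of Theorem~\ref{exact}]
If $X$ is tame, Proposition~\ref{core} applied to $E(X)$ gives a core. Let $N_1$ and $N_2$ be tame minimal injective $\Gamma$-spaces with the same spectrum. By Corollary~\ref{maps}(3), there are morphisms $u:N_1\to N_2$ and $v:N_2\to N_1$. By Proposition~\ref{core}, $v\circ u$ preserves distances and $u\circ v$ is onto. Hence $u$ preserves distances and is onto. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
Let $X=\widetilde M_i$. By Ballmann \cite{Bal}, $\Gamma$ contains two independent rank one isometries, and the vectors tangent to closed geodesics are dense in the unit tangent bundle of $M_i$. Rank one isometries are contracting \cite{BF09}, so $X$ is tame by Example~\ref{ex:tame}. By Theorem~\ref{exact}, it suffices to show that $E(X)$ is minimal.

Let $\pi:E(X)\to N$ be a retraction onto a core. Let $x,x'\in X$, $t=d(x,x')$ and $\epsilon>0$. Some unit speed lift $c$ of a closed geodesic has $d(c(0),x)<\epsilon$ and $d(c(t),x')<\epsilon$. Choose $g\in\Gamma$ translating $c$ forward by $T\ge t$. Then $d(x',gx)\le T-t+2\epsilon$, so
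\[
T=\ell_X(g)\le d(\pi(x),\pi(gx))\le d(\pi(x),\pi(x'))+T-t+2\epsilon.
\]
Thus $\pi$ preserves distances on $X$, and by (E3) on $E(X)$. A one-to-one retraction is the identity, so $N=E(X)$.
\end{proof}

\section{Minimal length functions}

In this section and the next, $X$ is a non-elementary $\delta$-hyperbolic $\Gamma$-space, $\ell=\ell_X$, and $N\subset E(X)$ is a core. By Corollary~\ref{cor:tame} and Proposition~\ref{core}, every morphism $N\to N$ is an isometry.

\begin{proof}[Proof of Theorem~\ref{model}(1)]
Fix $o\in N$, and let $\calL$ be the set of length functions $L$ with $\rho(L,L_o)<\infty$. We have $L_{gz}=gL_z$ and $\rho(L_z,L_{z'})\le d(z,z')$. Hence $(\calL,\rho)$ is a $\Gamma$-space, and $i(z)=L_z$ defines a morphism $i:N\to\calL$.

We first show that $i$ preserves distances. By Lemma~\ref{ext}, for each $g$ there is $f$ in a fixed finite set with $L_o(g^{-1}fg)\ge2L_o(g)-C$. Therefore
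\[
\rho(L_o,gL_o)\ge\tfrac12\big(L_o(g^{-1}fg)-L_o(f)\big)\ge L_o(g)-C',
\]
with $C'$ independent of $g$. By Corollary~\ref{maps}(2), there is a morphism $s:\calL\to N$. Since $s\circ i$ preserves distances, so does $i$.

It remains to find the image. Let $L\ge\ell$ be any length function, and give $\Gamma$ the left-invariant pseudometric $L(g^{-1}h)$. Corollary~\ref{maps}(3) gives a morphism $\Gamma\to N$. The image $z$ of the identity element satisfies
\begin{equation}\label{below}
\ell\le L_z\le L.
\end{equation}
If $L$ is minimal, then $L=L_z$. So $\calM(\ell)\subset i(N)$.

Conversely, let $w\in N$, and let $L$ be a length function with $\ell\le L\le L_w$. Take $z$ as in \eqref{below}. Since $L_z\le L_w$, Corollary~\ref{maps}(2) with $C=0$ gives a morphism $N\to N$ sending $w$ to $z$. It is an equivariant isometry, so $L_z=L_w$. Hence $L=L_w$, and $L_w\in\calM(\ell)$.
\end{proof}

As a consequence, each point of the core lies almost between two distant points of its own orbit.

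\begin{corollary}\label{between}
For all $z\in N$ and $R,\epsilon>0$, there are $g,h\in\Gamma$ with $L_z(g)\ge R$, $L_z(h)\ge R$ and $\gp{gz}{hz}z\le\epsilon$.
\end{corollary}

\begin{proof}
Choose $g$ with $L_z(g)\ge R+2\epsilon$. Since $\rho(L_z,gL_z)=d(z,gz)$, some $k\in\Gamma$ satisfies $|L_z(g^{-1}kg)-L_z(k)|\ge2L_z(g)-2\epsilon$. Replacing $(g,k)$ by $(g^{-1},g^{-1}kg)$ if necessary, we may drop the absolute value. Put $h=kg$. Then
\[
d(gz,hz)=L_z(g^{-1}kg)\ge L_z(k)+2L_z(g)-2\epsilon\ge L_z(h)+L_z(g)-2\epsilon.
\]
So $\gp{gz}{hz}z\le\epsilon$. Also $L_z(h)\ge d(gz,hz)-L_z(g)\ge L_z(g)-2\epsilon\ge R$.
\end{proof}

\section{The core and the convex hull of the limit set}

The two lemmas below prove Theorem~\ref{model}(2). We work in $E(X)$, which is $\delta$-hyperbolic by (E4).

\subsection{The convex hull is close to the core}

\begin{lemma}\label{upper}
Let $\pi:E(X)\to N$ be a retraction. Then $d(x,\pi(x))\le2\sigma_X(x)+4\delta$ for all $x\in X$.
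\end{lemma}

\begin{proof}
Put $z=\pi(x)$ and $D=d(x,z)$. Since $\pi$ is a morphism, $L_z\le L_x$. For every $k\in\Gamma$ we have $d(x,kz)=d(k^{-1}x,z)$, and therefore
\begin{equation}\label{sum}
\gp z{kz}x+\gp z{k^{-1}x}x=D+\tfrac12\big(L_x(k)-L_z(k)\big)\ge D.
\end{equation}

Let $g\in\Gamma$. By Lemma~\ref{ext}, there is $f$ in a fixed finite set such that $k=gfg^{-1}$ satisfies $L_x(k)\ge2L_x(g)-C$. Since $d(k^{\pm1}x,gx)\le L_x(g)+L_x(f)$, we get $\gp{k^{\pm1}x}{gx}x\ge L_x(g)-C'$, with $C'$ independent of $g$. Assume that $L_x(g)\ge C'+2D$. As $d(kx,kz)=D$, we have
\[
\gp{kz}{gx}x\ge D,\qquad\gp{k^{-1}x}{gx}x\ge D.
\]
One of the two products in \eqref{sum} is at least $D/2$. So \eqref{hyp} gives $\gp z{gx}x\ge D/2-\delta$.

By \eqref{hyp} again, $\gp{gx}{hx}x\ge D/2-2\delta$ whenever $L_x(g)$ and $L_x(h)$ are at least $C'+2D$. Hence $\gp\xi\eta x\ge D/2-2\delta$ for all $\xi,\eta\in\Lambda_X\Gamma$.
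\end{proof}

\subsection{The core is close to the convex hull}

\begin{lemma}\label{lower}
For all $x\in X$ and $z\in N$, we have $\sigma_X(x)\le d(x,z)+4\delta$.
\end{lemma}

\begin{proof}
Fix a hyperbolic element $b$, and $B$ with $\gp{b^{-n}x}{b^nx}z\le B$ for all $n\ge1$. Let $\epsilon>0$ and $R>B+3\delta+\epsilon$. Take $g,h$ from Corollary~\ref{between}.

By \eqref{hyp}, for each $n$ one of the two points $w=gb^{\pm n}x$ satisfies $\gp zw{gz}\le B+\delta$. For this point,
\[
\gp{gz}wz=L_z(g)-\gp zw{gz}>2\delta+\epsilon.
\]
One of the signs occurs infinitely often. So there is a sequence $x_i\to\xi\in\Lambda_X\Gamma$ in $\Gamma x$ with $\gp{gz}{x_i}z>2\delta+\epsilon$. In the same way, there is a sequence $y_j\to\eta\in\Lambda_X\Gamma$ in $\Gamma x$ with $\gp{hz}{y_j}z>2\delta+\epsilon$. Applying \eqref{hyp} twice,
\[
\epsilon\ge\gp{gz}{hz}z\ge\min\{\gp{gz}{x_i}z,\gp{x_i}{y_j}z,\gp{y_j}{hz}z\}-2\delta.
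\]
Thus $\gp{x_i}{y_j}z\le2\delta+\epsilon$, and $\gp{x_i}{y_j}x\le d(x,z)+2\delta+\epsilon$. By \eqref{bdry}, $\gp\xi\eta x\le d(x,z)+4\delta+\epsilon$.
\end{proof}

\section{Primitive classes and proof of Theorem~\ref{main}}

\subsection{Primitive classes}

An action is \emph{acylindrical} if for every $\epsilon>0$ there are $R$ and $J$ such that, whenever $d(p,q)\ge R$, at most $J$ elements move both $p$ and $q$ by at most $\epsilon$. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}.

In this subsection, $X_1$, $X_2$ and $X_3$ are non-elementary $\delta$-hyperbolic $\Gamma$-spaces, and the action on $X_3$ is acylindrical. We fix base points $o_i$, and write $L_i=L_{o_i}$ and $\ell_i=\ell_{X_i}$.

\begin{lemma}\label{approx}
For every $g\in\Gamma$ there are elements $h_m$, hyperbolic on all three spaces, such that $\ell_i(h_m)/m\to\ell_i(g)$ for $i=1,2,3$.
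\end{lemma}

\begin{proof}
Let $F$ and $C$ be as in Lemma~\ref{ext} and Corollary~\ref{cor:tame}. Choose $a_1,a_2,a_3$ with $L_i(a_i)>4C$. Applying Lemma~\ref{ext} three times, we find $w_m=g^mf_1a_1f_2a_2f_3a_3$, with $f_j\in F$ depending on $m$, such that
\[
L_i(w_m)\ge L_i(g^m)+\sum_{j=1}^3L_i(a_j)-3C>C\qquad(i=1,2,3).
\]
By Corollary~\ref{cor:tame}, some $h_m\in w_mF$ has $|\ell_i(h_m)-L_i(w_m)|\le C$ for all $i$. Then $\ell_i(h_m)>0$, and $\ell_i(h_m)-L_i(g^m)$ is bounded in $m$.
\end{proof}

The pigeonhole argument in the next proof is a standard use of acylindricity; compare \cite{BF02}.

\begin{lemma}\label{prim}
Let $h$ be hyperbolic on all three spaces. There is a sequence of primitive elements $\gamma_n$ with
\[
\ell_1(\gamma_n)\to\infty,\qquad\frac{\ell_1(\gamma_n)}{\ell_2(\gamma_n)}\to\frac{\ell_1(h)}{\ell_2(h)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{ext} to $X_1,X_2,X_3,X_3$. Since $F$ is finite, there is one element $f$ such that, for infinitely many $n\ge1$,
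\[
L_i(h^nfh^n)\ge2L_i(h^n)-C\quad(i=1,2,3),\qquad L_3(h^{-n}fh^n)\ge2L_3(h^n)-C.
\]
We consider only these $n$. By the last inequality, $h^{-n}fh^n$ takes infinitely many values. So $f$ commutes with no positive power of $h$.

Put $u_n=h^nfh^n$. The first inequalities give
\[
\gp{u_n^{\pm1}o_i}{h^{\pm n}o_i}{o_i}\ge L_i(h^n)-\tfrac12\big(C+L_i(f)\big).
\]
Hence $u_n^{\pm1}p\to h^\pm$ for every $p\in X_i$. By \eqref{bdry},
\begin{equation}\label{limsup}
\limsup_n\,\gp{u_n^{-1}p}{u_np}p\le\gp{h^-}{h^+}p+2\delta.
\end{equation}
By Lemma~\ref{axis}(1), $L_i(u_n)-\ell_i(u_n)$ is bounded. Therefore
\begin{equation}\label{growth}
\frac{\ell_i(u_n)}{2n}\to\ell_i(h)\qquad(i=1,2,3).
\end{equation}

We claim that for every $B>0$ and all large $n$, if $u_n=s^k$ with $k\ge1$, then $\ell_3(s)>B$. We work in $X_3$, with $o=o_3$. Put
\[
A=\gp{h^-}{h^+}o+2\delta+1,\qquad\epsilon=B+2A+10\delta.
\]
By acylindricity, there are positive integers $m$ and $J$ such that at most $J$ elements move both $o$ and $h^mo$ by at most $\epsilon$. The product $\gp{h^-}{h^+}p$ is the same at all points $p=h^jo$. So by \eqref{limsup}, for large $n$,
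\[
\gp{u_n^{-1}p}{u_np}p\le A,\qquad L_p(u_n)>2A+3\delta\qquad(p=h^jo,\ 0\le j\le m+J).
\]
Suppose that $u_n=s^k$ and $\ell_3(s)\le B$. By Lemma~\ref{axis}(2), $s$ moves each of these points by at most $\epsilon$. Hence each of the elements $h^{-j}sh^j$, $0\le j\le J$, moves both $o$ and $h^mo$ by at most $\epsilon$. Two of them coincide, so $s$ commutes with a positive power of $h$. Then so do $u_n$ and $f$. This contradiction proves the claim.

By the claim, for large $n$ there is a largest $k_n\ge1$ such that $u_n=\gamma_n^{k_n}$ for some $\gamma_n\in\Gamma$. By maximality, $\gamma_n$ is primitive. For each $B$ we eventually have $k_n\le\ell_3(u_n)/B$, so $k_n/n\to0$ by \eqref{growth}. Since $\ell_i(\gamma_n)=\ell_i(u_n)/k_n$, both limits follow from \eqref{growth}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
By Corollary~\ref{cor:tame}, $X$ and $Y$ are tame. Theorem~\ref{exact} gives the existence of cores and the equivalence of (1) and (2). An equivariant isometry $u:N_X\to N_Y$ satisfies $L_{u(z)}=L_z$. By Theorem~\ref{model}(1), this determines $u(z)$, so $u$ is unique.

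\textbf{Condition (3).} Put $c=r-4\delta>2K+2\delta$. By Lemma~\ref{dense}, there are maps $q_X:N_X\to X$ and $q_Y:N_Y\to Y$ that move each point by at most $c$. By Lemma~\ref{lower}, they take values in $H_r(X)$ and $H_r(Y)$. In particular, $H_r(X)$ contains a point $x$. If (3) holds, then $|L_{\phi(x)}-L_x|\le8r$, which gives (1).

Conversely, assume (2), and identify the two cores with one space $N$. Let $\pi_X:E(X)\to N$ and $\pi_Y:E(Y)\to N$ be retractions, and define $\phi=q_Y\circ\pi_X$ on $H_r(X)$. By Lemma~\ref{upper}, $\pi_X$ moves each point of $H_r(X)$ by at most $2r+4\delta$, and likewise for $\pi_Y$. Hence, for $x,x'\in H_r(X)$,
\[
|d(\phi(x),\phi(x'))-d(x,x')|\le2(2r+4\delta)+2c=6r.
\]
Both $\phi(gx)$ and $g\phi(x)$ are within $c$ of $g\pi_X(x)$, so they are within $2r$ of each other. Given $y\in H_r(Y)$, put $z=\pi_Y(y)$ and $x=q_X(z)$. Since $\pi_X$ fixes $z$, we have $d(\pi_X(x),z)\le c$. Thus
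\[
d(\phi(x),y)\le c+c+2r+4\delta\le4r.
\]
This proves (3).

\textbf{Condition (4).} Clearly (1) implies (4). Assume (4). Let $X_1=X$ and $X_2=Y$, and let $X_3$ be a hyperbolic space with a non-elementary acylindrical action of $\Gamma$. We may enlarge $\delta$ so that all three spaces are $\delta$-hyperbolic. By Lemma~\ref{prim} and (4), $\ell_X(h)=\ell_Y(h)$ for every $h$ that is hyperbolic on all three. By Lemma~\ref{approx}, $\ell_X=\ell_Y$ on $\Gamma$.
\end{proof}

\end{document}
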